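# A proof by hand of the free-field realization of $SW(\frac32,\frac32,2)$ and of the Shatashvili–Vafa $G_2$ quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heluani and Rodríguez Díaz realized $SW(\frac32,\frac32,2)$ in three free bosons and three free fermions. They described it by screening operators and as a Hamiltonian reduction of $D(2,1;\alpha)$, and obtained the Shatashvili–Vafa $G_2$ algebra as a quotient. Their proof relies on computer algebra. We give an elementary proof. A dimension count shows that the free-field algebra closes and is generically the kernel of the screenings. Two derivations then produce its entire bracket table from two constants.

## 1. Statement and background

### The algebra

Juxtaposition denotes the normally ordered product, nested from the right. For $c\ne0,\frac{27}2$ and $\varepsilon\in\mathbb C$, put
$$\nu=\frac{6c(4+\varepsilon^2)}{27-2c},\qquad \kappa=\frac{9\nu}{2c},\qquad \xi=\frac{5\nu}6-\frac\kappa2. \tag{1.1}$$

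The vertex algebra $SW(c,\varepsilon)=SW(\frac32,\frac32,2)$ is generated by an $N=1$ pair $(G,L)$ of central charge $c$ and by primary fields $H,M,w,u$ of weights $\frac32,2,2,\frac52$. They satisfy
$$[G_\lambda H]=M,\quad [G_\lambda M]=(3\lambda+\partial)H,\quad [G_\lambda w]=u,\quad [G_\lambda u]=(4\lambda+\partial)w. \tag{T0}$$
Write $D=G_{(0)}$, $Y=2G+\varepsilon H$ and $\Lambda=\lambda^2+\frac23\lambda\partial+\frac16\partial^2$, so that $DY=4L+\varepsilon M$. Put
$$N=GH-\tfrac12\partial M,\qquad P=HM-LY-\tfrac\varepsilon2GM-Gw+\tfrac34\partial u+\tfrac14\partial^2Y.$$
The remaining relations are
$$\begin{aligned}
[H_\lambda H]&=\tfrac c3\lambda^2+2L+\varepsilon M+w, &&\text{(T1)}\\
[H_\lambda M]&=(3\lambda+\partial)(G+\varepsilon H)-\tfrac12u, &&\text{(T2)}\\
[M_\lambda M]&=\tfrac c3\lambda^3+(2\lambda+\partial)(4L+2\varepsilon M+\tfrac12w), &&\text{(T3)}\\
[H_\lambda w]&=\tfrac\nu3(3\lambda+\partial)H+\tfrac\varepsilon2u, &&\text{(T4)}\\
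[M_\lambda w]&=(2\lambda+\partial)(\tfrac\nu6M+\varepsilon w)+\kappa N, &&\text{(T5)}\\
[H_\lambda u]&=(4\lambda+\partial)(\tfrac\varepsilon2w-\tfrac\nu6M)+\kappa N, &&\text{(T6)}\\
[M_\lambda u]&=\nu\Lambda H+\varepsilon(\tfrac52\lambda+\partial)u+\kappa DN, &&\text{(T7)}\\
[w_\lambda w]&=\tfrac{\nu c}9\lambda^3+(2\lambda+\partial)(\tfrac\nu3DY+\xi w), &&\text{(T8)}\\
[w_\lambda u]&=-\nu\Lambda Y+\big(\xi\lambda+(\xi-\tfrac\nu2)\partial\big)u+2\kappa P, &&\text{(T9)}\\
[u_\lambda u]&=-\tfrac{\nu c}9\lambda^4-(\lambda^2+\lambda\partial)(\tfrac{5\nu}3DY+2\xi w)-\tfrac\nu2\partial^2(DY+w)+2\kappa DP. &&\text{(T10)}
\end{aligned}$$
This is the table of [HR, Appendix B], with $M=\tilde M$, $w=\frac43\mu W$, $u=\frac43\mu U$ and $\nu=\frac43\mu^2$. To compare the two tables, use the following consequences of (T0) and $GG=\partial L$:
$$\begin{aligned}DN&=2LH-GM-\tfrac12\partial^2H,\\
DP&=MM-H\partial H+G\partial G-4LL-2Lw+Gu\\
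&\quad+\tfrac\varepsilon2\big(G\partial H-(\partial G)H-4LM\big)+\tfrac14\partial^2(3w+\varepsilon M).\end{aligned}$$

### The theorem

Let $\alpha\ne0,-1$ and $k\neq0$. The Cartan matrix $(a_{ij})$ of $D(2,1;\alpha)$ is symmetric with zero diagonal, and its other entries are
$$s_1=a_{23}=-1-\alpha,\qquad s_2=a_{31}=\alpha,\qquad s_3=a_{12}=1.$$
Let $V=V_k(\mathfrak h_{\rm super})$ be generated by bosons $h_i$ and fermions $\phi_i$ with
$$[h_{i\,\lambda}h_j]=ka_{ij}\lambda,\qquad [\phi_{i\,\lambda}\phi_j]=-a_{ij}.$$
Let $\phi^i$ be the dual fermions. As in [HR, §3], the screening operators from $V$ to the corresponding Fock modules are
$$Q_i=\operatorname{Res}_x\ \phi_i(x)\,e^{-\frac1k\int h_i(x)}.$$
Set
$$c=\frac92-\frac{6k(1+\alpha+\alpha^2)}{\alpha(1+\alpha)},\qquad
\varepsilon^2=\frac{32k^3(\alpha-1)^2(\alpha+2)^2(2\alpha+1)^2}{27\alpha^2(1+\alpha)^2(2k-1)(2k-\alpha)(2k+1+\alpha)}. \tag{1.2}$$
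Call $(\alpha,k)$ *regular* if the last denominator is nonzero and $c\ne0,\frac{27}2$. These are the parameters at which the formulas of [HR] are defined.

**Theorem.** Let $(\alpha,k)$ be regular.

1. $SW(c,\varepsilon)$ embeds in $V$ and is generated by $G$ and $H$, which are given by (2.1), (2.3) and (3.4). At $(\alpha,k)=(1,-\frac23)$ we have $(c,\varepsilon)=(\frac{21}2,0)$, and the generators $G$ and $\Phi=\mathrm iH$ are
$$\begin{aligned}G&=\sqrt{\tfrac32}\sum_ih_i\phi^i-\sqrt{\tfrac23}\sum_i\partial\phi^i,\\
\Phi&=-6\phi^1\phi^2\phi^3+3h_2\phi^2-3h_3\phi^3-2\partial\phi^2+2\partial\phi^3.\end{aligned}$$
2. In $SW(\frac{21}2,0)$, the weight $\frac72$ vector $R=Gw-3HM+2LG-\partial u$ generates a nonzero proper ideal. The quotient is the Shatashvili–Vafa $G_2$ algebra.
3. For generic $(c,\varepsilon)$, meaning outside a countable union of algebraic curves, $SW(c,\varepsilon)=\bigcap_i\ker Q_i$. This equality also holds for each fixed $\alpha$ and all but countably many $k$.
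4. The Miura map is an isomorphism from the principal quantum Hamiltonian reduction $W_k(D(2,1;\alpha),f)$ onto $SW(c,\varepsilon)\subset V$.

Parts 1–3 are the main theorem of [HR]. Part 4 is the identification in its title.

### Previous work and what is new

The family $SW(\frac32,\frac32,2)$ was found in [B, BEHH], and its free-field realization by Mallwitz [M]. The $G_2$ algebra of [SV], its null field, and its relation to this family were studied in [F, No].

The proof in [HR] expands all six generators and checks their brackets by computer. It also refers to a computer calculation for part 3, and it quotes part 2. Later, Genra [G] proved a general screening theorem using a spectral sequence for the BRST complex, and Song [So] proved a supersymmetric version. Nakatsuka [Na] proved injectivity of the Miura map at all levels. These general theorems do not identify the bracket table, and I know of no earlier proof of that identification by hand.

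What is new here is the proof. It replaces the computer calculations and these general theorems by three short lemmas and the derivation in §3. Only the two generators of weight $\frac32$ and the standard conformal vector are ever written out in free fields. Parts 1–3 use no cohomology and no existence or classification theorem for $SW(c,\varepsilon)$. Part 4 uses the general description of Hamiltonian reductions in [KW], stated in §6.

The use of a classical limit to bound a screening kernel goes back to Feigin and Frenkel [FF]. The derivation $G_{(0)}$ is used to generate brackets in [F].

We use Wick's theorem and the $\lambda$-bracket calculus [K], together with three standard facts:

- Zero modes are derivations of all products, and the kernel of a screening operator is a vertex subalgebra.
- If generators of positive weight close under the bracket on normally ordered polynomials, then ordered monomials in their derivatives, with no repeated odd factor, span the algebra.
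- A conformal vertex superalgebra graded by $\frac12\mathbb Z_{\ge0}$, with weight $0$ space $\mathbb C$ and weight $1$ space zero, has an invariant bilinear form with $(1|1)=1$ [Li, Sc]. Its radical is an ideal. If $L_1a=0$, then the adjoint of the weight-indexed mode $a_n$ is a multiple of $a_{-n}$.

The last fact is used only to show that the ideal in part 2 is proper.

## 2. Closure by counting

Choose $t,\sigma$ with $t^2s_1s_2s_3=k$ and $\sigma^2=-k$, and put $z_i=ts_i$. As the parameters vary, $z$ runs over
$$\Omega=\{z\in\mathbb C^3: z_1+z_2+z_3=0,\ z_1z_2z_3\ne0\}.$$
Rescale the generators by $b_i=-z_ih_i/k$, $\psi_i=z_i\phi_i/\sigma$ and $\psi^i=\sigma\phi^i/z_i$. Then
$$[b_{i\,\lambda}b_j]=B_{ij}\lambda,\qquad[\psi_{i\,\lambda}\psi_j]=B_{ij},\qquad[\psi^i{}_\lambda\psi^j]=C_{ij},\qquad\psi_i=\sum_jB_{ij}\psi^j,$$
where $B_{ij}=1-\delta_{ij}$ and $C=B^{-1}$ has entries $\frac12-\delta_{ij}$. Thus $V$ no longer depends on the parameters. As a vector space it is the polynomial superalgebra in the $\partial^nb_i$ and $\partial^n\psi^i$. Put
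$$J_i=(b_i-z_i\partial)\psi^i=\sigma^{-1}(h_i+k\partial)\phi^i,\qquad
\theta=\psi^1\psi^2\psi^3=\sigma^{-1}ts_1s_2s_3\,\phi^1\phi^2\phi^3. \tag{2.1}$$
Since $\det B=2$, we also have $\theta=\frac12\psi_1\psi_2\psi_3$.

Identify each Fock module with the same polynomial space. Up to a nonzero factor,
$$Q_i=\operatorname{Res}_x\Big(e^{x\partial}\psi_i+\sum_{n\ge0}\frac{n!}{x^{n+1}}\frac{\partial}{\partial(\partial^n\psi^i)}\Big)\exp\Big(\sum_{n\ge1}\frac{x^n\,\partial^{n-1}b_i}{n!\,z_i}\Big)\mathcal T_i(x), \tag{2.2}$$
where $\mathcal T_i(x)$ is the substitution $\partial^nb_j\mapsto\partial^nb_j-n!\,B_{ij}z_i^{-1}x^{-n-1}$. Let $\mathcal K=\bigcap_i\ker Q_i$.

**Lemma 1.** $\mathcal K$ contains the plane $A$ spanned by
$$G=J_1+J_2+J_3,\qquad g=z_3J_2-z_2J_3+\theta. \tag{2.3}$$

*Proof.* Formula (2.2) gives
$$Q_1J_1=0,\qquad Q_1J_2=-Q_1J_3=z_1^{-1}\psi^2\psi^3,\qquad Q_1\theta=\psi^2\psi^3,$$
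and the cyclic analogues. Hence $\sum v_iJ_i+\tau\theta$ lies in $\mathcal K$ exactly when
$$v_3-v_2=\tau z_1,\qquad v_1-v_3=\tau z_2,\qquad v_2-v_1=\tau z_3. \tag{2.4}$$
As $\sum z_i=0$, the solutions form the plane $A$. ∎

It follows that $\mathcal K$ contains the six fields
$$G,\quad g,\quad DG,\quad Dg,\quad g_{(0)}g,\quad D(g_{(0)}g), \tag{2.5}$$
of weights $\frac32,\frac32,2,2,2,\frac52$. Here $D=G_{(0)}$ is the odd derivation that commutes with $\partial$ and satisfies $D\psi_i=b_i$, $Db_i=\partial\psi_i$.

Let $\mathcal W\subset\mathcal K$ be the span of the ordered monomials in these six fields and their derivatives. Let $\chi_m$ be the number of such monomials of weight $m$.

**Lemma 2.** For every $z\in\Omega$ these monomials are linearly independent.

*Proof.* Give $\partial^nb_i$ degree 3 and $\partial^n\psi^i$ degree 1. By Wick's theorem, the normally ordered product is the polynomial product plus terms of lower degree. So it suffices to prove independence for the leading terms of (2.5).

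For $a=\sum v_iJ_i+\tau\theta\in A$, put $\mathbf a=(v_1b_1,v_2b_2,v_3b_3)$. The leading term of $a$ is $\sum\mathbf a_i\psi^i$. The degree 6 part of $a_{(0)}a'$ is $\mathbf a^TC\mathbf a'$. For $a=a'=g$ this equals
$$-\tfrac12(z_3b_2+z_2b_3)^2.$$
By (2.4), the two cyclic analogues of $g$ also lie in $A$. Hence the three even leading terms span the squares of $z_3b_2+z_2b_3$ and of its cyclic analogues. These three linear forms have determinant $2z_1z_2z_3\neq0$. So the even leading terms have nonzero Jacobian with respect to $b$.

Since $\psi^1_{(0)}\theta=\frac12\psi_2\psi_3$, the part of $g_{(0)}g$ of type $b\psi\psi$ is $\sum_{\rm cyc}\mathbf g_1\psi_2\psi_3$. The leading term of $D(g_{(0)}g)$ is therefore $-\sum\mathbf n_i\psi_i$, where
$$\mathbf n=\mathbf G\times\mathbf g=(z_1b_2b_3,\ z_2b_3b_1,\ z_3b_1b_2).$$
The three odd leading terms are thus linear in the $\psi^i$, with determinant
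$$-\mathbf n^TB\mathbf n=-2b_1b_2b_3(z_2z_3b_1+z_3z_1b_2+z_1z_2b_3)\ne0.$$

Now adjoin derivatives up to any fixed order. Both matrices become block triangular, with the matrices just considered as diagonal blocks. So the even leading terms and their derivatives are algebraically independent. The odd ones and their derivatives are independent linear forms in the $\partial^n\psi^i$ over the field $\mathbb C(\partial^nb_j)$, so their exterior products are independent over that field. ∎

**Lemma 3.** Fix $\alpha$ and $m$. Then $\dim\mathcal K_m\le\chi_m$ for all but finitely many $t$.

*Proof.* Use $b_i/t$ and $\psi^i/t$ as the polynomial variables, and call them $b_i,\psi^i$ for this proof. In the expression (2.2) for $tQ_i$, the coefficient of $t^2$ is the residue of a power series, so it vanishes. On each weight space, $tQ_i$ is then a polynomial in $t^{-2}$. Its constant term contains exactly one differentiation, so it is an odd derivation $q_i$ of the polynomial algebra. It lowers weight by $\frac12$, and
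$$q_i\psi^j=\delta_{ij},\qquad q_ib_j=-B_{ij}\psi_i/s_i,\qquad q_i\partial\psi^j=\delta_{ij}b_i/s_i.$$
By semicontinuity of rank, it suffices to bound the joint kernel of the $q_i$.

For $i\ne l$, the supercommutators satisfy
$$[q_i,q_l]\,b_j=-\frac{B_{ij}}{s_i}-\frac{B_{lj}}{s_l},\qquad
[q_3,[q_2,q_1]]\,\partial\psi^1=q_3q_2q_1\partial\psi^1=-\frac1{s_1s_2}.$$
The three rows $(B_{ij}/s_i)_j$ are independent, and so are their pairwise sums. Consider the seven derivations $q_i$, $[q_i,q_l]$ and $[q_3,[q_2,q_1]]$. Their constant-coefficient parts span all partial derivatives in the variables of weights $\frac12$ and $1$, and one direction among the variables of weight $\frac32$.

If these derivations kill a polynomial, then their constant-coefficient parts kill its component of lowest ordinary degree. That component therefore involves only the remaining variables. There are two of these in weight $\frac32$ and three in each of the weights $2,\frac52,3,\dots$. These are exactly the weights and parities of the fields (2.5) and their derivatives. Passing to lowest components preserves the dimension of a subspace, which gives the bound. ∎

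**Proposition 4.** For every $z\in\Omega$, the space $\mathcal W$ is a vertex subalgebra of $V$, freely generated by (2.5). For each $\alpha$, it equals $\mathcal K$ for all but countably many $k$. The set where $\mathcal W\neq\mathcal K$ is a countable union of proper Zariski-closed subsets of $\Omega$.

*Proof.* The second assertion follows from Lemmas 1–3. So does the third, since $\dim\mathcal K_m>\chi_m$ is a closed condition on $z$.

In particular, $\mathcal W$ is a subalgebra for a Zariski-dense set of $z$. Take an $n$-th product of two monomials, together with all monomials of the same weight as that product. These vectors depend polynomially on $z$. They are linearly dependent on a dense set, hence everywhere. By Lemma 2, the product lies in $\mathcal W$ for every $z\in\Omega$. ∎

## 3. Closure forces the bracket table

By Proposition 4,
$$\mathcal W_0=\mathbb C,\qquad\mathcal W_{1/2}=\mathcal W_1=0,\qquad\mathcal W_{3/2}=A,\qquad\mathcal W_3=\partial\mathcal W_2\oplus\mathbb C\,Gg.$$
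Let $a,a'\in A$ and $T,T'\in\mathcal W_2$. By skew-symmetry, the products $a_{(0)}a'$, $\langle a,a'\rangle:=a_{(2)}a'$ and $T_{(3)}T'$ are symmetric, and
$$[T_\lambda a]-[a_\lambda T]=\partial(a_{(1)}T)-2a_{(0)}T. \tag{3.1}$$
The commutator formula gives
$$\langle a,a'_{(1)}T\rangle=(a_{(0)}a')_{(3)}T=\langle a',a_{(1)}T\rangle. \tag{3.2}$$

Put $b^i=\sum_jC_{ij}b_j$. The field
$$L=\tfrac12DG=\tfrac12\sum_i\big(b_ib^i+(\partial\psi_i)\psi^i-z_i\partial b^i\big)$$
is the standard conformal vector of $V$ with a background charge. All of $A$ is primary for weight reasons. So $(G,L)$ is an $N=1$ pair. By (3.2), its central charge is $c=\frac32\gamma$, where $\gamma=\langle G,G\rangle$.

Define a commutative product on $A$ by $a\circ a'=\frac13G_{(1)}(a_{(0)}a')$. The $N=1$ relations and (3.2) give
$$G\circ a=a,\qquad\langle G,a\circ a'\rangle=\tfrac23(a_{(0)}a')_{(3)}L=\langle a,a'\rangle. \tag{3.3}$$

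Let $\delta$ be a square root of $\gamma\langle g,g\rangle-\langle G,g\rangle^2$. Assume $\delta\ne0$ and $\gamma\ne0,9$. We check in §4 that this is exactly regularity. Put
$$H=\big(\gamma g-\langle G,g\rangle G\big)/\delta. \tag{3.4}$$
Then $\langle G,H\rangle=0$ and $\langle H,H\rangle=\gamma$. By (3.3), we can define $\varepsilon$ by
$$H\circ H=G+\varepsilon H.$$
Set
$$M=DH,\qquad S=H_{(0)}H,\qquad w=S-2L-\varepsilon M,\qquad u=Dw.$$
Modulo $\partial A$, the field $u$ is a nonzero multiple of $D(g_{(0)}g)$. In particular $u\notin\partial A$.

We now derive the table. The constants $\nu,\kappa,\xi$ are defined as they appear, and we show that they satisfy (1.1).

**Step 1: (T0) and (T1).** The modes $G_{(n)}$ with $n\ge1$ kill $H$. They also kill $w$, because
$$G_{(1)}w=3(G+\varepsilon H)-3G-3\varepsilon H=0.$$
Thus $H$ and $w$ are superprimary. This gives (T0) and shows that $H,M,w,u$ are primary. Relation (T1) is the definition of $w$.

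**Step 2: (T2) and (T4).** We have $H_{(1)}M=M_{(1)}H=G_{(1)}S=3(G+\varepsilon H)$. Apply $D$ to (T1) and use (3.1):
$$\partial(H_{(1)}M)-2H_{(0)}M=\partial(G+\varepsilon H)+u.$$
This is (T2).

Applying $H_{(0)}$ to (T1) instead gives $3H_{(0)}S=\partial(H_{(1)}S)$. Hence $[H_\lambda S]=\frac13(3\lambda+\partial)H_{(1)}S$. Subtract $2[H_\lambda L]=(3\lambda+\partial)H$ and $\varepsilon$ times (T2) to get
$$[H_\lambda w]=\tfrac13(3\lambda+\partial)H_{(1)}w+\tfrac\varepsilon2u.$$
By (3.2), $\langle G,H_{(1)}w\rangle=M_{(3)}w=\langle H,G_{(1)}w\rangle=0$. So $H_{(1)}w=\nu H$ for some scalar $\nu$, which is (T4).

**Step 3: (T5).** We have $M_{(3)}w=M_{(2)}w=0$ and
$$M_{(1)}w=G_{(1)}H_{(0)}w=\tfrac\nu3M+2\varepsilon w.$$
The operator $L_1$ kills both $N$ and $Z=M_{(0)}w-\frac12\partial(M_{(1)}w)$, and it is injective on $\partial\mathcal W_2$. Since $\mathcal W_3=\partial\mathcal W_2\oplus\mathbb CN$, it follows that $Z=\kappa N$ for some scalar $\kappa$.

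Use $[G_{(2)},M_{(0)}]=4H_{(1)}$ and $[G_{(2)},G_{(-1)}]=2L_0+\gamma$ to compute
$$G_{(2)}Z=4\nu H-\nu H,\qquad G_{(2)}N=(3+\gamma)H-3H.$$
This proves (T5), with $\kappa=3\nu/\gamma=9\nu/(2c)$.

**Step 4: (T3), (T6) and (T7).** Apply $D$ to (T2), (T4) and (T5). The three relations are read off from
$$\begin{aligned}
[M_\lambda M]&=D[H_\lambda M]+(\lambda+\partial)[H_\lambda H],\\
[H_\lambda u]&=[M_\lambda w]-D[H_\lambda w],\\
[M_\lambda u]&=D[M_\lambda w]+\lambda[H_\lambda w].\end{aligned}$$

**Step 5: (T8)–(T10).** Consider the odd derivation $E=H_{(0)}-\frac\varepsilon2D$. The relations already proved give
$$EG=M-\varepsilon L,\qquad EH=2L+\tfrac\varepsilon2M+w,\qquad EM=\tfrac12(\partial Y-u),$$
$$Ew=\tfrac\nu3\partial H,\qquad Eu=\kappa N-\tfrac\nu6\partial M.$$
Apply $E$ to (T4):
$$[w_\lambda w]=\tfrac\nu3(3\lambda+\partial)EH+\tfrac\varepsilon2Eu+\tfrac\nu3(\lambda+\partial)[H_\lambda H]-2(2\lambda+\partial)w-\tfrac\varepsilon2[M_\lambda w].$$
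The terms in $N$ cancel. What remains is (T8), with
$$\xi=\tfrac23\nu-\tfrac12(4+\varepsilon^2). \tag{3.5}$$

Next, skew-symmetry gives
$$[w_\lambda M]=(2\lambda+\partial)(\tfrac\nu6M+\varepsilon w)-\kappa N,\qquad
[w_\lambda Y]=\varepsilon\nu(\lambda+\tfrac23\partial)H-\tfrac12(4+\varepsilon^2)u.$$
Apply $E$ to the first of these:
$$\begin{aligned}[w_\lambda u]&=(\lambda+\partial)[w_\lambda Y]-\tfrac{2\nu}3\lambda[H_\lambda M]-2E[w_\lambda M]\\
&=-\nu\Lambda Y+\big(\xi\lambda+(\xi-\tfrac\nu2)\partial\big)u+2\kappa EN.\end{aligned}$$
Here
$$EN=(M-\varepsilon L)H-G(2L+\tfrac\varepsilon2M+w)-\tfrac14\partial(\partial Y-u).$$
The reordering rule $ab-(-1)^{|a||b|}ba=\int_{-\partial}^0[a_\lambda b]\,d\lambda$ gives
$$MH=HM+\tfrac12\partial^2(G+\varepsilon H)+\tfrac12\partial u,\qquad GL=LG-\tfrac14\partial^2G. \tag{3.6}$$
Hence $EN=P$, which proves (T9). Relation (T10) is then read off from
$$[u_\lambda u]=D[w_\lambda u]-(\lambda+\partial)[w_\lambda w].$$

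**Step 6: the constants.** Work modulo $\partial A$. For $a\in A$ and $T\in\mathcal W_2$ we have $L_1(aT)=2a_{(0)}T$. The only terms of $P$ that contribute to $L_1P$ are $HM$, $-Gw$ and $\frac34\partial u$, so
$$L_1P\equiv(-1-2+\tfrac{15}4)u=\tfrac34u.$$
Since $w$ and $u$ are primary, $L_1(w_{(0)}u)=2w_{(1)}u$. By (T9), the coefficient of $u$ in this identity gives
$$5(\xi-\tfrac\nu2)+\tfrac32\kappa=2\xi.$$
Thus $\xi=\frac56\nu-\frac12\kappa$. Comparing with (3.5) gives $\kappa-\frac\nu3=4+\varepsilon^2$. Together with $\kappa=9\nu/(2c)$, this proves (1.1).

We obtain a homomorphism $SW(c,\varepsilon)\to\mathcal W$. It is onto because $G$ and $H$ generate $\mathcal W$. The weight $m$ space of its source has dimension at most $\chi_m=\dim\mathcal W_m$. Therefore
$$SW(c,\varepsilon)\cong\mathcal W. \tag{3.7}$$

## 4. The values of $c$ and $\varepsilon$: parts 1 and 3

Wick's theorem gives
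$$\langle J_i,J_j\rangle=(B_{ij}-2z_iz_j)C_{ij},\qquad\langle J_i,\theta\rangle=0,\qquad\langle\theta,\theta\rangle=-\det C=-\tfrac12.$$
Put $d=z_3-z_2$ and $r=1-2z_2z_3$. Then
$$\gamma=3+2\sum z_i^2=9+4d^2-6r,\qquad\langle G,g\rangle=dr,\qquad\langle g,g\rangle=r^2-\tfrac32r, \tag{4.1}$$
and therefore
$$\delta^2=-\tfrac32r\big(2d^2(2-r)+(3-2r)^2\big)=\tfrac32\prod_{i<j}(2z_iz_j-1). \tag{4.2}$$

To find $\varepsilon$, write $g\circ g=pG+p'g$. The boson $b^1$ commutes with $g$, and $[b^1{}_\lambda G]=\lambda\psi^1$. Also
$$[\psi^1{}_\lambda g]=j:=\tfrac12(z_3b_2-z_2b_3+\psi_2\psi_3),\qquad[\psi^1{}_\lambda j]=0.$$
Hence
$$3p\,\psi^1=b^1_{(1)}G_{(1)}g_{(0)}g=\psi^1_{(1)}g_{(0)}g=j_{(1)}g.$$
Applying $\psi^1_{(0)}$ gives $-\frac32p=j_{(1)}j=\frac r4$, so $p=-\frac r6$.

By (3.3), $\langle g,g\rangle=p\gamma+p'dr$. This gives $p'=\frac23d$ when $dr\ne0$. Since $p'$ is the coefficient of $\theta$ in $g\circ g$, it is a polynomial in $z$. So $p'=\frac23d$ everywhere.

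Thus $F=g-\frac d3G$ satisfies $F\circ F=\frac{\gamma-9}{36}G$, and
$$\delta H=\gamma F+\tfrac d3(\gamma-3r)G.$$
Compare this with $H\circ H=G+\varepsilon H$, using $\gamma-3r=2(z_1-z_2)(z_1-z_3)$. We get
$$\varepsilon=\frac4{3\delta}(z_1-z_2)(z_2-z_3)(z_3-z_1),\qquad 4+\varepsilon^2=\frac{\gamma^2(\gamma-9)}{9\delta^2}. \tag{4.3}$$

Substituting $z_i=ts_i$ in (4.1)–(4.3) gives (1.2), and shows that the assumptions of §3 are exactly regularity. The two choices of $\delta$ give the two signs of $\varepsilon$. Moreover $\nu\neq0$ by (4.3), so the rescaling from $w,u$ to the fields $W,U$ of [HR] is invertible.

At $(\alpha,k)=(1,-\frac23)$, take $t=1/\sqrt3$ and $\sigma=\sqrt{2/3}$. Then $d=0$, $r=\frac13$, $\gamma=7$ and $\delta^2=-\frac{49}{18}$, so $(c,\varepsilon)=(\frac{21}2,0)$. With $\delta=7\mathrm i/(3\sqrt2)$ we get $\mathrm iH=3\sqrt2\,g$. By (2.1), the fields $G$ and $\mathrm iH$ are the ones displayed in the theorem. Together with (3.7), this proves **part 1**.

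Let $\mathsf e_2,\mathsf e_3$ be the elementary symmetric functions of $z$. Then
$$\gamma=3-4\mathsf e_2,\qquad\delta^2=12\mathsf e_3^2+3\mathsf e_2-\tfrac32.$$
By (4.3), any $(c,\varepsilon)$ with $c\ne0,\frac{27}2$ and $\varepsilon^2\ne-4$ determines $\mathsf e_2$ and $\mathsf e_3^2$. It therefore determines $z$ up to sign and order. The condition $\mathsf e_3\ne0$ reads
$$4(2c-9)^3+243(2c-3)\varepsilon^2\ne0.$$
So the regular parameters cover, finite-to-one, the complement of finitely many curves in the $(c,\varepsilon)$-plane. **Part 3** now follows from Proposition 4 and (3.7). ∎

## 5. The $G_2$ quotient: part 2

Here $\varepsilon=0$, $\gamma=7$, $\nu=42$, $\kappa=18$ and $\xi=26$. Also $w=2\sqrt{14}\,W$ and $u=2\sqrt{14}\,U$, so $R$ is the vector given in [HR].

**The ideal is nonzero and proper.** Free generation shows that $R\neq0$. By (3.6),
$$R=GS-3HM+\partial v,\qquad S=2L+w,\qquad v=\tfrac12\partial G-u.$$
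For $a,a'\in A$ and $T\in\mathcal W_2$, we have
$$a_{(2)}(a'T)=(a_{(0)}a')_{(1)}T+\langle a,a'\rangle T,\qquad a_{(2)}\partial v=2a_{(1)}v.$$
The table now gives
$$\begin{aligned}
G_{(2)}R&=11(2L+w)-3(8L+w)+2(L-4w)=0,\\
H_{(2)}R&=18M-3(18+7)M+2(\tfrac12+28)M=0,\\
L_1R&=2(\partial G+u)-6(\partial G-\tfrac12u)+5v+\tfrac32\partial G=0.\end{aligned}$$
Since
$$\mathcal W_{7/2}=G_{(-1)}\mathcal W_2+H_{(-1)}\mathcal W_2+\partial\mathcal W_{5/2},$$
the vector $R$ lies in the radical of the invariant form. That radical is a proper ideal.

**The quotient.** Make the invertible change of generators
$$\Phi=\mathrm iH,\qquad K=\mathrm iM,\qquad X=-\tfrac16(2L+w),\qquad M'=DX=-\tfrac16(\partial G+u).$$
The fields $\Phi$ and $K$ are primary. By linear substitution, the other primarity conditions and (T0)–(T8) are equivalent to
$$\begin{aligned}
[L_\lambda X]&=(2\lambda+\partial)X-\tfrac7{24}\lambda^3,&[L_\lambda M']&=(\tfrac52\lambda+\partial)M'-\tfrac14\lambda^2G,\\
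[G_\lambda\Phi]&=K,&[G_\lambda K]&=(3\lambda+\partial)\Phi,\\
[G_\lambda X]&=M'-\tfrac12\lambda G,&[G_\lambda M']&=-\tfrac7{12}\lambda^3+\lambda(L+4X)+\partial X,\\
[\Phi_\lambda\Phi]&=-\tfrac72\lambda^2+6X,&[\Phi_\lambda K]&=-\tfrac32(2\lambda+\partial)G-3M',\\
[\Phi_\lambda X]&=-\tfrac52(3\lambda+\partial)\Phi,&[K_\lambda K]&=-\tfrac72\lambda^3+3(2\lambda+\partial)(X-L),\\
[X_\lambda K]&=-3(\lambda+\partial)K+3G\Phi,&[\Phi_\lambda M']&=\tfrac12(9\lambda+5\partial)K-3G\Phi,\\
[X_\lambda X]&=\tfrac{35}{24}\lambda^3-5(2\lambda+\partial)X,\quad&[K_\lambda M']&=-\tfrac12(15\lambda^2+11\lambda\partial)\Phi+3GK-6L\Phi.
\end{aligned}$$
The Shatashvili–Vafa algebra is defined by these relations and two more:
$$[X_\lambda M']=-\tfrac94\lambda^2G-\lambda(5M'+\tfrac94\partial G)+4GX-\tfrac72\partial M'-\tfrac34\partial^2G, \tag{5.1}$$
$$[M'{}_\lambda M']=-\tfrac{35}{24}\lambda^4+(\lambda^2+\lambda\partial)(10X-\tfrac92L)+\tfrac32\partial^2(X-L)-4GM'+8LX. \tag{5.2}$$
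(The term $-6L\Phi$ is misprinted with a plus sign in [HR, Appendix A]. The sign here is that of [F], and it is forced by applying $D$ to $[\Phi_\lambda M']$.)

In $SW(\frac{21}2,0)$, relation (T9) gives
$$36[X_\lambda M']=-(81\lambda^2+51\lambda\partial+12\partial^2)G+(30\lambda+6\partial)u+36P.$$
Here $P=6GX-\Phi K+\frac34\partial u$ and $u=-6M'-\partial G$. So $[X_\lambda M']$ equals the right side of (5.1) plus
$$2GX-\Phi K-2\partial M'-\tfrac12\partial^2G=-\tfrac13R.$$
It follows that $[M'{}_\lambda M']=D[X_\lambda M']-(\lambda+\partial)[X_\lambda X]$ equals the right side of (5.2) plus $-\frac13DR$. Hence the quotient by $R$ satisfies all the Shatashvili–Vafa relations.

Conversely, Step 5 derives (T9) and (T10) from the earlier relations in any vertex algebra. They therefore hold in the Shatashvili–Vafa algebra, where (5.1) then forces $R=0$. The two presentations define the same algebra, which proves **part 2**. ∎

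## 6. The Hamiltonian reduction: part 4

Let $\mathfrak g=D(2,1;\alpha)$ have odd Chevalley generators $e_i,f_i$, with
$$[e_i,f_j]=\delta_{ij}h_i,\qquad[h_i,e_j]=a_{ij}e_j,\qquad[h_i,f_j]=-a_{ij}f_j,\qquad(e_i|f_j)=\delta_{ij}.$$
Put $f=\sum_{i<j}[f_i,f_j]$, a principal nilpotent element of $\mathfrak g_{\bar0}=\mathfrak{sl}_2^{\oplus3}$. In its Dynkin grading, each $e_i$ has degree $\frac12$.

For $n=0,\frac12,1,\frac32$, the spaces $\mathfrak g_{-n}$ have dimensions $3,3,3,1$. So the centralizers $\mathfrak g^f_{-n}$ have dimensions $0,2,3,1$. The Killing form vanishes, and $(f|[e_i,e_j])=-a_{ij}$.

In this situation, the general results [KW, Theorems 4.1 and 2.1(d)] say the following.

- $W_k(\mathfrak g,f)$ is strongly generated by one field of weight $1+n$ for each basis vector of $\mathfrak g^f_{-n}$. Its weight $m$ space therefore has dimension at most $\chi_m$.
- There is a homomorphism $W_k(\mathfrak g,f)\to V$, the Miura map. For each $v=\sum v_if_i\in\mathfrak g^f$, its image contains
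$$\sum_iv_ih_i\phi^i-\sum_i\big(k(v|e_i)+\operatorname{str}_{\mathfrak g_{>0}}(\operatorname{ad}v\operatorname{ad}e_i)\big)\partial\phi^i+\tfrac13\sum_{i,j}\phi^i\phi^j\phi_{[e_j,[e_i,v]]}, \tag{6.1}$$
where $\phi_{e_j}=\phi_j$.

Take $a=\sum v_iJ_i+\tau\theta\in A$ and put $v=\sum v_if_i$. We show that $v\in\mathfrak g^f$ and that (6.1) equals $\sigma a$.

For arbitrary $v_i$, the defining relations give
$$[e_1,[f,v]]=-\Big(\sum s_iv_i\Big)[f_2,f_3].$$
Since $\mathfrak g_{-3/2}$ is a line, $v\in\mathfrak g^f$ exactly when $\sum s_iv_i=0$. This condition holds for $G$ and $g$, hence on $A$.

The nonzero values of $\operatorname{ad}f_1\operatorname{ad}e_1$ on positive root vectors occur at $e_2$, $e_3$ and $[e_2,e_3]$, with eigenvalues $s_3$, $s_2$ and $s_2+s_3$. Its supertrace is therefore zero, and the same holds cyclically. Mixed terms have zero trace because they shift roots. As $(v|e_i)=-v_i$, the first two sums of (6.1) add up to $\sigma\sum v_iJ_i$.

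Finally, $[e_j,[e_i,v]]=-v_ia_{ij}e_j$ and $\phi_j=-\sum_la_{jl}\phi^l$. By (2.4) and (2.1), the cubic term of (6.1) is
$$\tfrac13\sum_{\rm cyc}s_2s_3(v_3-v_2)\,\phi^1\phi^2\phi^3=\tau ts_1s_2s_3\,\phi^1\phi^2\phi^3=\sigma\tau\theta.$$

So the Miura image contains $A$, and hence contains $\mathcal W$. Since $\dim\mathcal W_m=\chi_m$ bounds the dimension of the source in each weight, the Miura map is an isomorphism onto $\mathcal W$. This holds for every $k\ne0$. Together with (3.7), it proves **part 4**. ∎
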